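\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}

\title{Exchanging Results among Heterogeneous Researchers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the main theorem of \cite{W2023}: under full dimension, the optimal contract for a researcher with private costs can be replicated by paying for results alone if and only if the assigned experiments are strongly $c$-monotone. When the condition fails, the researcher's types can exchange results so that their total payment is unchanged and their total cost falls. When it holds, the minimum of a list of explicit schedules is a suitable payment rule. The proof uses only finite sums and needs no characterization of incentive-compatible payments.
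\end{abstract}

\section{Introduction}

A sponsor of research can often read what a study found more easily than she can check how it was designed. A health agency, for instance, sees the outcome of a trial but may know little about the laboratory's choices or costs. It is then natural to ask when paying for findings is as good as contracting on the design.

We consider this question in the model of \cite{Y2022}, as extended to any finite state space by \cite{W2023}. A researcher with a private cost parameter chooses an experiment. A \emph{methods-based} contract pays him according to that experiment, and a \emph{results-based} contract pays him according to the posterior it produces. Wang's main theorem concerns optimal methods-based contracts whose experiments have full dimension. It says that such a contract has a results-based equivalent exactly when it satisfies a system of inequalities called strong $c$-monotonicity.

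The original proof works by analyzing the unknown payment rule. It attaches a secant hyperplane to each type, proves that these hyperplanes characterize incentive compatibility, and determines the differences between them. Yet strong $c$-monotonicity does not involve the payment rule at all, which suggests looking for an argument in which payments cancel.

This paper provides one. At the optimum, each type is willing to run the experiment of his less efficient neighbor, so neighbors have results in common that they can trade. We pass a small probability of one result along a chain of types, and use the common results to restore Bayes plausibility at each link. The types together produce the same results as before, so any payment rule pays them the same total. Their total cost therefore cannot fall, and this is precisely the inequality in strong $c$-monotonicity. For the converse, the same inequalities say that each type's schedule in an explicit list is the lowest one on his own results. Paying the minimum of the list then works.

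The main result is Theorem \ref{thm:2}, which we prove under its original hypotheses and without relying on outside results. Taking a minimum also gives a brief proof of Wang's other theorem, on payments that may depend on a reported type. We include it as Theorem \ref{thm:1}.

\textbf{Related Literature.} --- Both theorems, the definition of strong $c$-monotonicity, and the payments made at the intended results are due to \cite{W2023}.\footnote{Theorem numbers and comparisons refer to the arXiv text, whose account of \cite{Y2022} and \cite{RS2017} we also follow. We have not examined the text of the 2025 journal version.} The two-state case is due to \cite{Y2022}, and \cite{RS2017} study payments contingent on posteriors without private costs. \cite{W2026} adds hidden investment to the model but takes experiments to be contractible. Wang's is the only earlier proof of Theorem \ref{thm:2} that we know, and Appendix \ref{app:B} compares it with ours.

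Our techniques come from revealed preference theory. Adding incentive constraints so that an unknown function drops out is the idea behind cyclical monotonicity \citep{R1987}. \cite{CD2015} apply it to reassignments of experiments across decision problems. Closest to our argument, \cite{D2022} uses reallocations of posteriors to test for posterior-separable costs. The unknown function there is the cost, whereas here it is the payment. Constructing a function as a minimum of finitely many pieces is the device of \cite{A1967}. Our contribution is the particular exchange that yields strong $c$-monotonicity in one step, and the observation that Wang's payments lie on a lower envelope.

\section{Model Setting}

\subsection{Notations}

Let $\Omega$ be a finite set of states and $\Delta(\Omega)\subseteq\R^{\Omega}$ the set of beliefs. The unit mass at a belief $p$ is $\delta_p$. For a finitely supported signed measure $\nu$ on $\Delta(\Omega)$ and any function $h:\Delta(\Omega)\to\R$, put $\langle h,\nu\rangle=\sum_q h(q)\nu(q)$. When $\nu$ is a probability distribution, we also write this as $\E_\nu[h]$. Empty sums are zero.

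\subsection{Setup}

A principal (she) and a researcher (he) share a full support prior $p_0$. An \emph{experiment} is a finitely supported distribution $\tau$ over beliefs with mean $p_0$ \citep{KG2011}, and its realization is the \emph{result}. The set of experiments is $X$.

The researcher privately knows his type, an element of $\Theta=\{\theta_1,\ldots,\theta_N\}$ with $\theta_1>\cdots>\theta_N>0$. Every type has positive probability. We write
\[
d_k=\theta_k-\theta_{k+1}\qquad(1\le k<N).
\]
Experiment $\tau$ costs type $\theta$ the amount $\theta C(\tau)$, where $C(\tau)=\E_\tau[c]$ and $c:\Delta(\Omega)\to\R_+$ is continuous and strictly convex with $c(p_0)=0$. If he runs $\tau$ and is paid $\phi$, he gets $\phi-\theta C(\tau)$. The principal gets $\E_\tau[v]-\phi$, where $v(p)$ is the value of her decision problem at belief $p$.

\section{Methods-based Contracting}

A methods-based contract consists of a choice function $\cX:\Theta\to X$ and a payment function $T:\Theta\to\R$. It is \emph{incentive-compatible} (IC) if
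\[
T(\theta)-\theta C(\cX(\theta))\ge T(\theta')-\theta C(\cX(\theta'))\qquad\text{for all }\theta,\theta'\in\Theta,
\]
and \emph{individually rational} (IR) if the left side is always nonnegative. It is \emph{optimal} if it maximizes the principal's expected payoff among IC and IR contracts. For the choice function under discussion, $\tau_k$ denotes the experiment assigned to $\theta_k$, and $S_k$ denotes its support.

We need only one consequence of optimality, the usual payment formula of screening theory \citep{MR1984,Y2022}.

\begin{lemma}\label{lem:1}
An optimal methods-based contract $(\cX^*,T^*)$ satisfies
\begin{equation}\label{eq:rent}
T^*(\theta_k)-\theta_kC(\tau_k)=\sum_{m<k}d_m\,C(\tau_m)\qquad\text{for all }k.
\end{equation}
In particular, for $k\ge2$, type $\theta_k$ is indifferent between reporting $\theta_k$ and reporting $\theta_{k-1}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:1}]
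The standard argument is given in Appendix \ref{app:A}.
\end{proof}

\section{Results-based Contracting}

From now on the principal observes the result but not the experiment.

\begin{definition}
A choice function is \emph{non-redundant} if every $S_k$ is affinely independent. It has \emph{full dimension} if, in addition, every $S_k$ has $|\Omega|$ elements.
\end{definition}

Under non-redundancy we can choose an affine function $H_k$ that agrees with $c$ on $S_k$. All experiments have mean $p_0$, so
\begin{equation}\label{eq:H}
\E_\tau[H_k]=H_k(p_0)=\E_{\tau_k}[H_k]=C(\tau_k)\qquad\text{for all }\tau\in X.
\end{equation}

\subsection{Results-based payments with screening}

Suppose first that the payment $t(\theta,p)$ may depend on a reported type as well as on the result. The pair $(\cX,t)$ is incentive-compatible if, among all combinations of a report and an experiment, $(\theta_k,\tau_k)$ is optimal for each type $\theta_k$. This subsection is not used in the proof of Theorem \ref{thm:2}.

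\begin{theorem}[Wang, 2023]\label{thm:1}
If $(\cX,T)$ is IC and $\cX$ is non-redundant, then some $t:\Theta\times\Delta(\Omega)\to\R$ makes $(\cX,t)$ incentive-compatible and has $\E_{\tau_k}[t(\theta_k,\cdot)]=T(\theta_k)$ for all $k$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $t(\theta_k,p)=T(\theta_k)+\min_{\theta\in\Theta}\theta\,[c(p)-H_k(p)]$, which equals $T(\theta_k)$ on $S_k$. By (\ref{eq:H}), a type $\theta$ who reports $\theta_k$ and runs any $\tau$ gets at most
\[
T(\theta_k)+\theta\,\E_\tau[c-H_k]-\theta C(\tau)=T(\theta_k)-\theta C(\tau_k).
\]
By IC this is at most $T(\theta)-\theta C(\cX(\theta))$, which he gets by reporting $\theta$ and running $\cX(\theta)$.
\end{proof}

\subsection{Results-based payments without screening}

Now a single rule $t:\Delta(\Omega)\to\R$ must serve all types. We say that $t$ \emph{implements} $(\cX,T)$ if it is incentive-compatible and induces $T$. That is, for every $k$, the experiment $\tau_k$ maximizes $\E_\tau[t-\theta_kc]$ over $\tau\in X$, and $\E_{\tau_k}[t]=T(\theta_k)$.

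Under full dimension, every belief $p$ has unique affine coordinates $\alpha^k_q(p)\in\R$ with respect to $S_k$, and these determine $H_k$:
\begin{equation}\label{eq:coord}
\sum_{q\in S_k}\alpha^k_q(p)=1,\qquad
\sum_{q\in S_k}\alpha^k_q(p)\,q=p,\qquad
\sum_{q\in S_k}\alpha^k_q(p)\,c(q)=H_k(p).
\end{equation}

\begin{definition}
A choice function with full dimension is \emph{strongly $c$-monotone} if, for all $i<j$, the function
\[
G_{ij}=\sum_{k=i}^{j-1}d_k\,(c-H_k)
\]
satisfies $G_{ij}\le0$ on $S_i$ and $G_{ij}\ge0$ on $S_j$.\footnote{Dividing by $\sum_{k=i}^{j-1}d_k=\theta_i-\theta_j>0$ gives the form in \cite{W2023}, which compares $c$ with $\sum_{k=i}^{j-1}\frac{\theta_k-\theta_{k+1}}{\theta_i-\theta_j}H_k$.}
\end{definition}

\begin{theorem}[Wang, 2023]\label{thm:2}
Consider an optimal methods-based contract $(\cX^*,T^*)$ in which $\cX^*$ has full dimension. Some $t:\Delta(\Omega)\to\R$ implements it if and only if $\cX^*$ is strongly $c$-monotone.
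\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:2}]\hfill

($\impliedby$) Define
\[
t_k=\theta_kc+\sum_{m<k}d_mH_m,\qquad t=\min_{1\le k\le N}t_k .
\]
Since $t_i-t_j=G_{ij}$ for $i<j$, strong $c$-monotonicity says that $t=t_k$ on $S_k$ for every $k$. By (\ref{eq:H}) and (\ref{eq:rent}), every $\tau\in X$ satisfies
\[
\E_\tau[t-\theta_kc]\le\E_\tau[t_k-\theta_kc]=\sum_{m<k}d_m\,C(\tau_m)=T^*(\theta_k)-\theta_kC(\tau_k),
\]
with equality at $\tau=\tau_k$. Thus $t$ implements $(\cX^*,T^*)$.

\medskip
($\implies$) Let $t$ implement $(\cX^*,T^*)$. Put $\sigma_1=\tau_1$ and $\sigma_k=\frac12(\tau_{k-1}+\tau_k)$ for $k\ge2$. By the indifference in Lemma \ref{lem:1}, $\sigma_k$ is optimal for type $\theta_k$ under $t$.

Fix $i<j$. Take either $p\in S_j$ and $\varepsilon>0$, or $p\in S_i$ and $\varepsilon<0$. For $i\le k<j$, let
\[
\nu_k=\delta_p-\sum_{q\in S_k}\alpha^k_q(p)\,\delta_q .
\]
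By (\ref{eq:coord}), $\nu_k$ has zero total mass and zero first moment, and $\langle c,\nu_k\rangle=c(p)-H_k(p)$. Transfer $\varepsilon\nu_k$ from type $\theta_{k+1}$ to type $\theta_k$, for all these $k$ at once. With $\nu_{i-1}=\nu_j=0$, this gives
\[
\tilde\sigma_k=\sigma_k+\varepsilon(\nu_k-\nu_{k-1})\qquad(i\le k\le j).
\]

Each $\tilde\sigma_k$ has mass one and mean $p_0$. It is also nonnegative for small $|\varepsilon|$, because mass is removed only from the support of $\sigma_k$. Indeed, the terms $\delta_q$ in $\nu_k$ and $\nu_{k-1}$ lie in that support. The terms $\delta_p$ cancel except for $+\varepsilon\delta_p$ at $k=i$ and $-\varepsilon\delta_p$ at $k=j$, and by the choice of sign the type who loses this mass has $p$ in his support.

So for small $|\varepsilon|$ each $\tilde\sigma_k$ is an experiment, and type $\theta_k$ cannot gain by switching to it. When we add these inequalities, $t$ cancels:
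\[
0\ge\varepsilon\sum_{k=i}^{j}\langle t-\theta_kc,\ \nu_k-\nu_{k-1}\rangle
=-\varepsilon\sum_{k=i}^{j-1}d_k\,\langle c,\nu_k\rangle
=-\varepsilon\,G_{ij}(p).
\]
Hence $G_{ij}\ge0$ on $S_j$ and $G_{ij}\le0$ on $S_i$.
\end{proof}

\subsubsection{More on the proof}

The proof gives strong $c$-monotonicity a direct meaning. The number $G_{ij}(p)$ is the change in total cost, per unit of probability, when the task of producing result $p$ is passed from type $\theta_j$ to type $\theta_i$ through the types between them. The condition says that no such handover, in either direction, saves money.

Optimality enters only through (\ref{eq:rent}), so the equivalence holds for every choice function with full dimension when payments are given by that formula. Neither convexity nor continuity of $c$ is used, and the necessity argument assumes no regularity of $t$. Since $c$ is continuous in the model, the rule $\min_kt_k$ is continuous. Thus, whenever the contract in Theorem \ref{thm:2} can be implemented, a continuous rule implements it.

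\subsubsection{An illustration of the exchange}

\begin{example}
Take three states, a uniform prior, two types, and $c(p)=\|p-p_0\|^2$. Type $\theta_2$ learns the state, so $\tau_2$ is uniform on the vertices $e_1,e_2,e_3$ of the simplex. Type $\theta_1$ obtains
\[
q_1=\left(\tfrac25,\tfrac35,0\right),\qquad
q_2=\left(\tfrac25,0,\tfrac35\right),\qquad
q_3=\left(\tfrac14,\tfrac38,\tfrac38\right)
\]
with probabilities $\frac5{18},\frac5{18},\frac49$. Let payments be given by (\ref{eq:rent}). As just noted, we need not specify a decision problem.

Since $e_1=\frac52q_1+\frac52q_2-4q_3$ and $c(p)=\|p\|^2-\frac13$, we have
\[
c(e_1)-H_1(e_1)=1-\left(5\cdot\tfrac{13}{25}-4\cdot\tfrac{11}{32}\right)=-\tfrac9{40},
\]
so strong $c$-monotonicity fails. The table shows the exchange for $p=e_1$ and $\varepsilon=\frac1{18}$, with probabilities in units of $\frac1{36}$.
\[
\begin{array}{|c|cccccc|}
\hline
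 & q_1&q_2&q_3&e_1&e_2&e_3\\
\hline
\sigma_1&10&10&16&0&0&0\\
\sigma_2&5&5&8&6&6&6\\
\hline
\tilde\sigma_1&5&5&24&2&0&0\\
\tilde\sigma_2&10&10&0&4&6&6\\
\hline
\end{array}
\]
Each column has the same total before and after, so the total payment is unchanged under any rule. The total cost falls by $(\theta_1-\theta_2)/80$, so one of the types strictly gains. Hence no rule implements this contract, even though $\tau_2$ is Blackwell more informative than $\tau_1$.
\end{example}

\appendix

\section{Proof Omitted from Main Text}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:1}]
Hold $\cX^*$ fixed, write $C_k=C(\tau_k)$, and describe a payment function $T$ by its rents $U_k=T(\theta_k)-\theta_kC_k$. Then IR says that $U_k\ge0$ for all $k$, and IC says that
\begin{equation}\label{eq:IC}
(\theta_i-\theta_j)\,C_i\le U_j-U_i\le(\theta_i-\theta_j)\,C_j\qquad\text{for all }i<j.
\end{equation}
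The rents $U^*_k$ of $T^*$ satisfy these constraints. It follows that $C_1\le\cdots\le C_N$ and, by adding the left inequalities for adjacent types, that $U^*_k\ge R_k:=\sum_{m<k}d_mC_m$.

The numbers $R_k$ are nonnegative. They also satisfy (\ref{eq:IC}), because $R_j-R_i=\sum_{m=i}^{j-1}d_mC_m$ and each $C_m$ in this sum lies in $[C_i,C_j]$. So they are the rents of an IC and IR contract with the same experiments. Every type has positive probability, so optimality forces $U^*_k=R_k$ for all $k$, which is (\ref{eq:rent}). Finally, type $\theta_k$ gets $R_{k-1}+d_{k-1}C_{k-1}=R_k$ by reporting $\theta_{k-1}$.
\end{proof}

\section{Relation to the proof in Wang (2023)}\label{app:B}

Both proofs of Theorem \ref{thm:2} start from the payment formula (\ref{eq:rent}), which Wang quotes from \cite{Y2022}. Wang then introduces, for each type, the affine function $s_{k,t}$ that agrees with $t-\theta_kc$ on $S_k$, and proceeds as follows.
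\begin{enumerate}
\item A lemma shows that incentive compatibility is equivalent to $s_{k,t}\ge t-\theta_kc$ on the whole simplex for every $k$. Its proof replaces one posterior of $S_k$, selected by a ratio test.
\item A claim, proved in three steps from this lemma and the binding constraints, shows that $s_{k+1,t}-s_{k,t}=d_kH_k$.
\item Necessity follows by substituting these identities back into the lemma, once for each family of inequalities.
\item For sufficiency, the payment is set to $t_k$ on $S_k$ and to a low constant elsewhere. The condition of the lemma is then checked by cases.
\end{enumerate}

The exchange replaces the first three items with one sum of incentive constraints. The measure $\nu_k$ is the direction in which Wang's lemma perturbs the experiment of a single type. We apply it to two neighboring types with opposite signs, which the mixtures $\sigma_k$ make feasible. The payments then cancel, so the hyperplanes $s_{k,t}$ are never needed, and the two families of inequalities are the two signs of $\varepsilon$.

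The minimum replaces the fourth item. It agrees with Wang's payment on every $S_k$, and it satisfies $t\le t_k$ everywhere by definition. There is no penalty level to choose, no case analysis, and no need to check that the rule is well defined where supports overlap.

\end{document}
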